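\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}_g}
\newcommand{\Sec}{\operatorname{Sec}_g}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Lower bounds for the first Steklov eigenvalue from Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8mm}
\begin{abstract}
We give a short proof of Duncan and Kumar's lower bound for the first non-zero Steklov eigenvalue under non-negative Ricci curvature and strict convexity of the boundary, by applying Green's formula to the squared gradient of an eigenfunction and one explicit weight. A second weight gives a bound that involves no upper bounds on curvature and is attained by Euclidean balls.
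\end{abstract}

\section{Introduction}

Throughout, $(M^{n+1},g)$, $n\geq 1$, is a smooth, compact, connected Riemannian manifold whose boundary $\Sigma$ is non-empty, and $\nu$ is the outward unit normal. A real number $\sigma$ is a Steklov eigenvalue if the problem
\begin{equation}\label{steklov}
\begin{cases}
\Delta f=0 & \text{in } M,\\
f_\nu=\sigma f & \text{on } \Sigma
\end{cases}
\end{equation}
has a solution $f\not\equiv0$. These eigenvalues form a sequence $0=\sigma_0<\sigma_1\leq\sigma_2\leq\dots$ tending to infinity; see \cite{CGGS} for a survey. We write $A(X,Y)=g(\nabla_X\nu,Y)$ for the second fundamental form of $\Sigma$, $\kappa_1,\dots,\kappa_n$ for its eigenvalues and $H$ for their sum.

\subsection{Escobar's estimate and its improvements}

Suppose that $\Ric\geq0$ and $\kappa_i\geq\kappa>0$. When $n=1$, the maximum principle gives the sharp bound $\sigma_1\geq\kappa$. This is due to Payne \cite{Pay} for planar domains and to Escobar \cite{E97} for surfaces. For larger $n$, Escobar deduced half of this bound from Reilly's formula \cite{Rei}.

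\begin{known}[\cite{E97}]\label{thmE}
If $\Ric\geq0$ and $\kappa_i\geq\kappa>0$ for every $i$, then $\sigma_1>\kappa/2$.
\end{known}

He conjectured in \cite{E99} that $\sigma_1\geq\kappa$ in all dimensions. Xia and Xiong \cite{XX} proved this when $\Sec\geq0$, and Liu and Yang \cite{LY} extended their method to obtain estimates depending on a negative lower bound for the sectional curvature. In general the conjecture is false, as shown by Sun, Wang and Wang \cite{SWW} and by Girouard and H\'eli\`ere \cite{GH}.

Our subject is the improvement of Theorem \ref{thmE} found by Duncan and Kumar \cite{DK}. To state it, let $d$ be the distance to $\Sigma$, let $M_t=\{d\leq t\}$, and let $R>0$ be the rolling radius, that is, the distance between $\Sigma$ and its cut locus. Given $\beta\geq0$ and $\K>0$, let $k$ solve
\begin{equation}\label{ode}
k'=k^2+\beta^2,\qquad k(0)=\K
\end{equation}
on its maximal interval $[0,T)$. Explicitly,
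\begin{align*}
k(t)&=\frac{\beta^2\tan(\beta t)+\beta\K}{\beta-\K\tan(\beta t)}, & T&=\frac1\beta\arctan\frac\beta\K &&\text{if }\beta>0,\\
k(t)&=\frac{\K}{1-\K t}, & T&=\frac1\K &&\text{if }\beta=0.
\end{align*}
For $0<\delta<T$ put
\[
E=nk(\delta)+\delta^{-1},\qquad F=2E-n\kappa.
\]

\begin{known}[{\cite[Theorem 1.2]{DK}}]\label{thmDK}
Let $a,\beta\geq0$ and $0<r\leq R$, and assume:
\begin{enumerate}
\item $\Ric\geq0$ in $M$;
\item $\Ric\geq a^2$ and $\Sec\leq\beta^2$ in $M_r$;
\item $0<\kappa\leq\kappa_i\leq\K$ on $\Sigma$ for every $i$.
\end{enumerate}
Then, whenever $0<\delta<\min\{r,T\}$,
\begin{equation}\label{DK}
\sigma_1\geq\frac\kappa2+\frac{-F+\sqrt{F^2+8n\kappa^2+16a^2}}{8}.
\end{equation}
\end{known}

The proof in \cite{DK} keeps the term $\int|\nabla^2f|^2$ in Reilly's formula, which Escobar had discarded. This term is bounded from below by a trace inequality with a free parameter, obtained by integrating over the collars $M_t$ and averaging in $t$, after an idea of Duncan, Sire and Spruck \cite{DSS}. Starting from Theorem \ref{thmE}, each lower bound for $\sigma_1$ is then used to produce a better one, and \eqref{DK} is the limit of this iteration.

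\subsection{Statement of results}

We show that the Hessian term can be discarded after all, and that neither a trace inequality nor an iteration is needed. It is convenient to work with the unknown
\[
\ep:=2\sigma_1-\kappa .
\]

\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{thmDK}, and for every $0<\delta<\min\{r,T\}$, we have $\ep>0$ and
\begin{equation}\label{goal}
\ep(\ep+E)>a^2+n\kappa\sigma_1 .
\end{equation}
Consequently \eqref{DK} holds, with strict inequality.
\end{thm}

The same argument, run with a different weight, removes the constants $\beta$ and $\K$.

\begin{thm}\label{roll}
Assume that $\Ric\geq0$ in $M$ and $\kappa_i\geq\kappa>0$ on $\Sigma$ for every $i$. Then, with $G=(n+1)(2R^{-1}-\kappa)$,
\begin{equation}\label{sharp}
\sigma_1\geq\frac\kappa2+\frac{G-\sqrt{G^2-4n\kappa^2}}{4}.
\end{equation}
\end{thm}

\begin{rmk}
The Euclidean ball of radius $1/\kappa$ has $G=(n+1)\kappa$ and $\sigma_1=\kappa$, so it attains equality in \eqref{sharp} in every dimension. Theorem \ref{roll} is a by-product and plays no part in the proof of Theorem \ref{main}.
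\end{rmk}

Section \ref{S2} contains the one integral estimate that we need and explains how it is used. Theorems \ref{main} and \ref{roll} are proved in Sections \ref{S31} and \ref{S32}. The only geometric identities we quote are Bochner's formula and the Riccati equation for parallel hypersurfaces.

\section{A lemma on weights and outline of the proofs}\label{S2}

Recall that for $0<\delta<R$ the collar $M_\delta$ is diffeomorphic to $\Sigma\times[0,\delta]$ via the inward normal geodesics, and that $d$ is smooth on it. By a \emph{weight} we mean a non-negative function $V\in C^1(M)$ which is constant outside $M_\delta$, whose restriction to $M_\delta$ is smooth, and which satisfies
\[
V=1\quad\text{and}\quad V_\nu=2\ep\quad\text{on }\Sigma.
\]
The gradient of a weight is Lipschitz, so Green's formula applies to it.

\begin{lem}\label{green}
Let $0<\delta<R$ and $a\geq0$. Assume that $\Ric\geq0$ in $M$, $\Ric\geq a^2$ in $M_\delta$, and $\kappa_i\geq\kappa>0$ on $\Sigma$. Then $\ep>0$, and for every weight $V$ there is a point of $M_\delta$ at which
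\begin{equation}\label{point}
\tfrac12\Delta V\geq a^2V+(n\kappa+\ep)\sigma_1 .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be an eigenfunction for $\sigma_1$ and set $u=|\nabla f|^2\not\equiv0$. Bochner's formula and Green's formula give, respectively,
\begin{equation}\label{basic}
\tfrac12\Delta u\geq\Ric(\nabla f,\nabla f)\geq0
\qquad\text{and}\qquad
\int_\Sigma f_\nu^2=\sigma_1\int_Mu>0 .
\end{equation}
Let $\nabla^T$ and $\Delta_\Sigma$ be the gradient and Laplacian of $\Sigma$. By \eqref{steklov}, on $\Sigma$ we have
\begin{align*}
\tfrac12u_\nu&=\nabla^2f(\nabla^Tf,\nu)+f_\nu\,\nabla^2f(\nu,\nu)\\
&=\sigma_1|\nabla^Tf|^2-A(\nabla^Tf,\nabla^Tf)-\sigma_1f\Delta_\Sigma f-Hf_\nu^2 .
\end{align*}
Integrating over $\Sigma$ and using $\kappa_i\geq\kappa$, we get
\begin{equation}\label{flux}
\frac12\int_\Sigma u_\nu\leq\ep\int_\Sigma|\nabla^Tf|^2-n\kappa\int_\Sigma f_\nu^2 .
\end{equation}
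The left side equals $\frac12\int_M\Delta u\geq0$, so $\ep>0$.

Put $c=(n\kappa+\ep)\sigma_1>0$. Since $|\nabla^Tf|^2=u-f_\nu^2$, Green's formula, \eqref{flux} and \eqref{basic} give
\[
\frac12\int_M(V\Delta u-u\Delta V)=\int_\Sigma\Big(\frac12u_\nu-\ep u\Big)\leq-c\int_Mu .
\]
Now $\frac12\Delta u\geq a^2u$ in $M_\delta$, while $V\Delta u\geq0$ and $\Delta V=0$ outside $M_\delta$. Hence
\[
\int_{M_\delta}\Big(a^2V+c-\frac12\Delta V\Big)u+\int_{M\setminus M_\delta}cu\leq0 .
\]
If \eqref{point} failed throughout $M_\delta$, this would force $u\equiv0$.
\end{proof}

The eigenfunction does not appear in \eqref{point}, so all that remains is to compute the Laplacian of a weight. Define $\rho\in C^1(M)$ by
\[
\rho=d-\frac{d^2}{2\delta}\quad\text{in }M_\delta,\qquad \rho=\frac\delta2\quad\text{elsewhere}.
\]
Then $0\leq\rho\leq\delta/2$, and on $\Sigma$ we have $\rho=0$ and $\rho_\nu=-1$. We use the weight $e^{-2\ep\rho}$ for Theorem \ref{main} and the weight $1-2\ep\rho$ for Theorem \ref{roll}.

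Along an inward normal geodesic $\gamma$, let $S(t)$ be the shape operator $-\nabla^2d$ of the level set $\{d=t\}$, written in a parallel orthonormal frame of $(\gamma')^\perp$. Then $S(0)$ has eigenvalues $\kappa_i$, and for $0\leq t<R$ the Riccati equation
\begin{equation}\label{riccati}
S'=S^2+Q
\end{equation}
holds, where $\langle Qe,e\rangle=\Sec(e,\gamma')$ for unit vectors $e\perp\gamma'$ (see \cite[Chapter 3]{Gray}). Writing $\eta=1-d/\delta\in[0,1]$, we have in $M_\delta$
\begin{equation}\label{rho}
|\nabla\rho|=\eta,\qquad-\Delta\rho=\eta\operatorname{tr}S+\delta^{-1}.
\end{equation}

\begin{rmk}
The part of the above proof ending with $\ep>0$ is Escobar's argument for Theorem \ref{thmE}, with Reilly's formula written out. The subharmonicity of $|\nabla f|^2$ was already exploited by Payne \cite{Pay}. Weighted Reilly formulas are due to Qiu and Xia \cite{QX}, and were applied to $\sigma_1$ in \cite{XX,LY} with functions of $d$ as weights, such as $d-\kappa d^2/2$. Those weights vanish on $\Sigma$ and their full Hessian has to be controlled, whereas ours equal $1$ on $\Sigma$ and enter only through their Laplacian. Up to normalisation, $\rho$ is the function used in the Pohozaev identities of \cite{PS,Xio,CGH}. The idea of improving Theorem \ref{thmE} by means of a mean curvature bound in a collar belongs to \cite{DK}.
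\end{rmk}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}\label{S31}

The first half of the next proof is the classical Riccati comparison (compare \cite{CGH} and \cite[Lemma 3.1]{DK}), included for completeness.

\begin{lem}\label{compare}
Under the hypotheses of Theorem \ref{main}, $-\Delta\rho\leq E-a^2\delta\eta^2$ in $M_\delta$.
\end{lem}

\begin{proof}
The largest eigenvalue $\lambda(t)$ of $S(t)$ is Lipschitz on $[0,\delta]$. Suppose it is differentiable at $t_0\in(0,\delta)$, and let $e$ be a unit eigenvector for $\lambda(t_0)$. The function $\lambda(t)-\langle S(t)e,e\rangle$ has a minimum at $t_0$, so \eqref{riccati} gives $\lambda'\leq\lambda^2+\beta^2$ there. Thus $(\lambda-k)'\leq(\lambda+k)(\lambda-k)$ almost everywhere, and Gr\"onwall's inequality with $\lambda(0)\leq k(0)$ gives $\lambda\leq k$.

Each Ricci curvature is a sum of $n$ sectional curvatures, so $a^2\leq n\beta^2\leq nk'$. Therefore
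\[
\operatorname{tr}S\leq nk(d)\leq nk(\delta)-a^2\delta\eta .
\]
Insert this in \eqref{rho} and use $\eta k(\delta)\leq k(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{green}, $\ep>0$. If $\ep\geq\sigma_1+a^2\delta$, then \eqref{goal} is immediate from $E\geq n\kappa+\delta^{-1}$. So assume that $\ep<\sigma_1+a^2\delta$, and take $V=e^{-2\ep\rho}\leq1$. By \eqref{rho} and Lemma \ref{compare}, throughout $M_\delta$ we have
\[
\frac{\Delta V}{2V}=\ep\big(2\ep\eta^2-\Delta\rho\big)\leq\ep\big(E+(2\ep-a^2\delta)\eta^2\big)<\ep(E+\ep+\sigma_1).
\]
By Lemma \ref{green} and $V\leq1$, the left side is at least $a^2+(n\kappa+\ep)\sigma_1$ at some point. This proves \eqref{goal}.

Since $\sigma_1=(\kappa+\ep)/2$, inequality \eqref{goal} reads $2\ep^2+F\ep-(n\kappa^2+2a^2)>0$. The two roots of this quadratic have opposite signs and $\ep>0$, so
\[
\ep>\frac{-F+\sqrt{F^2+8n\kappa^2+16a^2}}{4}.
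\]
This is \eqref{DK} with strict inequality.
\end{proof}

\begin{rmk}
When $a>0$, the condition $\kappa>0$ may be replaced by $H\geq h\geq0$. The left side of \eqref{flux} is then strictly positive, because $u\not\equiv0$ on $\Sigma$, and so we still have $\ep>0$. With $h$ in place of $n\kappa$, the argument above gives $\ep(\ep+E)>a^2+h\sigma_1$. This recovers \cite[Theorems 1.6 and 3.5]{DK}.
\end{rmk}

\subsection{Proof of Theorem \ref{roll}}\label{S32}

Fix $0<\delta<R$ and put $m=\operatorname{tr}S$. Taking the trace of \eqref{riccati} gives $m'\geq m^2/n$, and $m(0)\geq n\kappa$. Hence $m>0$ and $(n/m)'\leq-1$, so that $n/m(t)\geq\delta-t$ on $[0,\delta]$. At $t=0$ this is the known bound $\delta\leq1/\kappa$ (see \cite{Li}), and in particular $R\leq1/\kappa$. By \eqref{rho} it also gives
\[
-\Delta\rho\leq\frac{n+1}{\delta}\quad\text{in }M_\delta.
\]

Let $q(x)=x^2-Gx+n\kappa^2$. The inequality \eqref{sharp} says that $\ep$ is at least the smaller root of $q$. Since $q(\kappa)=2(n+1)\kappa(\kappa-R^{-1})\leq0$, the roots are real and the smaller one is at most $\kappa$. We may therefore assume that $\ep\leq\kappa$. Then $V=1-2\ep\rho\geq1-\kappa\delta\geq0$ is a weight, and Lemma \ref{green} with $a=0$ yields
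\[
\frac{(n+1)\ep}{\delta}\geq\frac{(n\kappa+\ep)(\kappa+\ep)}{2}.
\]
Letting $\delta\to R$ gives $q(\ep)\leq0$, and \eqref{sharp} follows. \qed

\end{document}
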